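\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem*{anex}{An example}
\newcommand{\CC}{\mathbb C}
\newcommand{\bU}{\mathbf U}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}

\title{Necessary and sufficient conditions for weighted estimation\\ of the Pickands dependence function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peng, Qian and Yang [\textit{Bernoulli} \textbf{19} (2013) 492--520] introduced weighted rank estimators of the Pickands dependence function $A$, among them the Pickands and Cap\'era\`a--Foug\`eres--Genest estimators. Their limit theorem assumes bounds on the second derivatives of the copula. We find the limit for every bivariate extreme-value copula and a larger class of weights. Apart from perfect dependence, the estimation error converges weakly to a continuous process if and only if $A$ is differentiable. At any point with $\max(t,1-t)<A(t)<1$, we give conditions on $A$ and the weight that are necessary and sufficient for $\sqrt n$-consistency, and likewise for asymptotic normality. Under the latter conditions, a jackknife empirical likelihood ratio that uses neither smoothing nor truncation has a chi-squared limit.
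\end{abstract}

\section{Introduction}\label{sec1}

Consider a random sample $(X_{i1},X_{i2})$, $i=1,\ldots,n$, from a distribution with unknown continuous marginals $F_1,F_2$ and an extreme-value copula $C$. Thus
\[
C(u^{1-t},u^t)=u^{A(t)},\qquad 0<u\le1,\ 0\le t\le1,
\]
where the Pickands dependence function $A$ is convex and $t\vee(1-t)\le A(t)\le1$. Let $R_{ij}$ be the rank of $X_{ij}$ among $X_{1j},\ldots,X_{nj}$, and put
\[
\hat C_n(u_1,u_2)=\frac1n\sum_{i=1}^nI\Bigl(\frac{R_{i1}}{n+1}\le u_1,\ \frac{R_{i2}}{n+1}\le u_2\Bigr).
\]
For a weight $\lambda\ge0$, Peng, Qian and Yang \cite{PQY} estimate $A(t)$ by the root $\alpha$ of
\begin{equation}\label{est}
\int_0^1\{\hat C_n(u^{1-t},u^t)-u^\alpha\}\lambda(u,t)\,du=0 .
\end{equation}
The weights $1/u$ and $1/(-u\log u)$ give the rank versions of the estimators of Pickands \cite{P} and of Cap\'era\`a, Foug\`eres and Genest \cite{CFG}. Neither weight is integrable, so uniform weak convergence of $\sqrt n(\hat C_n-C)$ does not suffice to analyze them.

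Genest and Segers \cite{GS} obtained the limits of these two estimators for twice continuously differentiable $A$, and suggested that this hypothesis might be relaxed. Gudendorf and Segers \cite{GuS} treated higher dimensions, and Theorem 2.1 of \cite{PQY} treats a class of weights. Both results assume the bounds on the second derivatives of $C$ introduced by Segers \cite{S}. The same bounds are assumed in the weighted convergence theorems of Berghaus, B\"ucher and Volgushev \cite{BBV} and Berghaus and Segers \cite{BS}, which also allow serial dependence. B\"ucher, Dette and Volgushev \cite{BDV} need only a continuous $A'$ for their minimum distance estimators, but in that case the weight acting on $\hat C_n-C$ has to be integrable. B\"ucher, Segers and Volgushev \cite{BSV} studied $\sqrt n(\hat C_n-C)$ for nonsmooth copulas, in topologies weaker than the uniform one.

In this article we determine which hypotheses are needed. Section~\ref{sec2} gives a functional limit theorem with no smoothness assumption, and then necessary and sufficient conditions for $\sqrt n$-consistency and for asymptotic normality at a point. Section~\ref{sec3} gives a jackknife empirical likelihood method with no bandwidth. Proofs are in Section~\ref{sec4}.

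\section{Weighted estimation}\label{sec2}

Write $w=(w_1,w_2)=(1-t,t)$ and $e^{-xw}=(e^{-w_1x},e^{-w_2x})$. The substitution $u=e^{-x}$ turns the weight in \eqref{est} into the measure $\mu_t(dx)=\lambda(e^{-x},t)e^{-x}\,dx$. We allow $\mu_t$ to be any nonzero measure on $(0,\infty)$ that is finite on compact sets. Define
\begin{gather*}
\varphi_t(y)=\int\{I(x\le y)-I(x\le1)\}\,\mu_t(dx),\qquad
m_t(\alpha)=\int\{e^{-\alpha x}-I(x\le1)\}\,\mu_t(dx),\\
\kappa(t)=\int xe^{-A(t)x}\,\mu_t(dx),\qquad
\hat\xi_i(t)=\min_{j=1,2}\frac{-\log\{R_{ij}/(n+1)\}}{w_j}.
\end{gather*}
Then \eqref{est} reads $m_t(\alpha)=n^{-1}\sum_i\varphi_t(\hat\xi_i(t))$. Since $m_t$ is strictly decreasing where it is finite, there is at most one positive root. We call it $\hat A_n(t)$, and put $\hat A_n(t)=0$ if there is none.

A \emph{kink} is a point of $(0,1)$ at which $A$ is not differentiable. By convexity, $A$ has no kink if and only if it is continuously differentiable. Put
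\[
\partial(t)=\{(A(t)-ta,\ A(t)+(1-t)a):\ A'_-(t)\le a\le A'_+(t)\},
\]
where $a$ is the one-sided derivative if $t=0$ or $1$. For a function $h$ on $[0,1]^2$, write $h_1(u)=h(u,1)$, $h_2(u)=h(1,u)$ and
\[
\Psi_{x,t}(h)=h(e^{-xw})-\max_{p\in\partial(t)}\sum_{j=1}^2p_je^{-(A(t)-w_j)x}h_j(e^{-w_jx}).
\]
Let $W$ be the continuous centered Gaussian process on $[0,1]^2$ with covariance $C(u\wedge v)-C(u)C(v)$, and set
\[
B(t)=-\frac1{\kappa(t)}\int\Psi_{x,t}(W)\,\mu_t(dx).
\]
Weak convergence in $\ell^\infty$ is understood as in \cite{VW}.

\begin{theo}\label{fclt}
Let $C$ be any bivariate extreme-value copula. Suppose that $t\mapsto\mu_t$ is vaguely continuous on $[0,1]$ and that, for some $\delta\in[0,1/2)$,
\begin{equation}\label{wt}
\sum_{k\ge0}2^{-k/2}\sup_t\mu_t\bigl((2^{-k-1},2^{-k}]\bigr)<\infty,\qquad
\sup_t\int_{(1,\infty)}e^{-\delta A(t)x}\mu_t(dx)<\infty .
\end{equation}
\begin{itemize}
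\item[(i)] We have $\sup_t|\hat A_n(t)-A(t)|=O_p(n^{-1/2})$, and the finite-dimensional distributions of $\sqrt n(\hat A_n-A)$ converge to those of $B$.
\item[(ii)] If a compact set $\mathcal T\subset[0,1]$ contains no kink, then $\sqrt n(\hat A_n-A)$ converges weakly to $B$ in $\ell^\infty(\mathcal T)$, and $B$ is a continuous centered Gaussian process on $\mathcal T$.
\item[(iii)] The process $\sqrt n(\hat A_n-A)$ converges weakly in $\ell^\infty([0,1])$ to a continuous process if and only if $A$ has no kink or $C(u,v)\equiv u\wedge v$. If $C(u,v)\not\equiv u\wedge v$, then $EB(t)>0$ at every kink $t$.
\end{itemize}
\end{theo}

\begin{rem}
Part (ii) contains the weak convergence result in Theorem 2.1 of \cite{PQY}. Indeed, joint continuity of $\lambda$ gives vague continuity. The fourth of the seven conditions in their display (2.3) is
\[
\sup_t\int_0^1\{u^{t\vee(1-t)}(1-u^{t\vee(1-t)})\}^{\delta}\lambda(u,t)\,du<\infty\quad\text{for some }\delta<1/2,
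\]
and it alone implies \eqref{wt}. The other six conditions, the H\"older condition on $\lambda$ and all conditions on second derivatives can be dropped. If the $\mu_t$ have no atoms, then $\varphi_t(y)$ is jointly continuous, as is $m_t(\alpha)$ near $\alpha=A(t)$. So $\hat A_n$ is then continuous with probability tending to one.
\end{rem}

\begin{rem}
The proof of Lemma~\ref{tails} below works in any dimension $d$, with $(L+1)^de^{d-L}$ in place of $(L+1)^2e^{2-L}$. Suppose that each $\partial C/\partial u_j$ exists and is continuous on $\{0<u_j<1\}$. Then the empirical copula process converges weakly in the uniform norm \cite[Proposition 3.1]{S}, and this can replace Lemma~\ref{local}. With $1/(4d)$ in place of $1/8$, the proof of (ii) then applies on the simplex. Hence the second-order condition can also be dropped from Theorem 1 of \cite{GuS}.
\end{rem}

Now fix $t\in(0,1)$ and drop it from $\mu_t,\varphi_t,m_t,\kappa(t)$. We assume only that the estimating function is finite near the true value, that is,
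\begin{equation}\label{adm}
\int_{(0,1]}x\,\mu(dx)+\int_{(1,\infty)}e^{-ax}\mu(dx)<\infty\quad\text{for some }a<A(t).
\end{equation}
Let $\bU_i=(U_{i1},U_{i2})=(F_1(X_{i1}),F_2(X_{i2}))$. For $U=(U_1,U_2)$ with law $C$, put $S_j=-(\log U_j)/w_j$ and $\xi=S_1\wedge S_2$, so that $\xi$ is exponential with rate $A(t)$. For $p\in\partial(t)$, define the functions of $U$
\[
\psi_{x,p}=I(\xi\ge x)-\sum_{j=1}^2p_je^{-(A(t)-w_j)x}I(S_j\ge x),\qquad \bar\psi_{x,p}=\psi_{x,p}-E\psi_{x,p}.
\]
If $t$ is not a kink, then $p$ is unique and we write $\psi_\mu=\int\bar\psi_{x,p}\,\mu(dx)$. Finally, let $h_0=t\wedge(1-t)$. Put $\Delta(h)=A(t+h)+A(t-h)-2A(t)$ for $0\le h\le h_0$, put $\Delta(h)=\Delta(h_0)$ for $h>h_0$, and define
\[
\beta(h)=\frac1h\int xe^{-A(t)x}\,\Delta\bigl(h/\sqrt x\bigr)\,\mu(dx).
\]

\begin{theo}\label{iff}
Suppose that $t\vee(1-t)<A(t)<1$ and that \eqref{adm} holds.
\begin{itemize}
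\item[(i)] $\sqrt n\{\hat A_n(t)-A(t)\}=O_p(1)$ if and only if $E\varphi(\xi)^2<\infty$ and $\limsup_{h\downarrow0}\beta(h)<\infty$.
\item[(ii)] $\sqrt n\{\hat A_n(t)-A(t)\}$ converges in distribution to a limit with mean zero if and only if
\begin{equation}\label{ns}
E\varphi(\xi)^2<\infty\qquad\text{and}\qquad\lim_{h\downarrow0}\beta(h)=0 .
\end{equation}
\item[(iii)] Under \eqref{ns}, we have $0<\sigma^2:=E\psi_\mu^2<\infty$ and
\[
\sqrt n\{\hat A_n(t)-A(t)\}=-\frac1{\kappa\sqrt n}\sum_{i=1}^n\psi_\mu(\bU_i)+o_p(1)\stackrel d\to N(0,\sigma^2/\kappa^2).
\]
This part also holds when $A(t)=1$.
\end{itemize}
\end{theo}

\begin{rem}\label{beta}
The first condition in \eqref{ns} is the one needed with known marginals. The second controls the bias caused by ranking. We have $\Delta(h)\le2h$ and $\Delta(h)/h\to A'_+(t)-A'_-(t)$. Dominated convergence and Fatou's lemma therefore give the following.
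\begin{itemize}
\item If $t$ is not a kink and $\int_{(0,1]}\sqrt x\,d\mu<\infty$, then $\beta(h)\to0$.
\item At a kink, $\beta(h)$ never tends to zero, and it is bounded if and only if $\int_{(0,1]}\sqrt x\,d\mu<\infty$.
\end{itemize}
There is a parallel with simple linear rank statistics. H\'ajek \cite{H} used a variance inequality to prove normality about the mean for square-integrable scores, and Hoeffding \cite{Ho} justified the natural centering under a square-root integrability condition. We follow their separation of variance and centering.
\end{rem}

\begin{rem}\label{indep}
Two values of $A(t)$ are excluded from (i) and (ii). If $A(t)=1$, the components are independent and the criterion is different. Let $k_j=\lfloor(n+1)e^{-w_jx}\rfloor$ and $e_n=\sqrt n\int_{(0,1]}(k_1k_2/n^2-e^{-x})\,\mu(dx)$. Then (i) and (ii) hold with $\varphi\vee0$ in place of $\varphi$, and with $e_n=O(1)$ and $e_n\to0$, respectively, in place of the conditions on $\beta$. This is proved with Theorem~\ref{iff}. If $A(t)=t\vee(1-t)$, then Theorem~\ref{fclt} applies and $B(t)=0$ unless $t$ is a kink. We do not give necessary conditions in this boundary case.
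\end{rem}

The criterion simplifies when $A$ has a little smoothness. It also shows that \eqref{wt} gives the largest possible class of weights that are free of $t$ and work for all differentiable $A$.

\begin{cor}\label{cor}
\textup{(i)} In Theorem~\ref{iff}, suppose that $\int_0^{h_0}\Delta(h)^2h^{-3}dh<\infty$, as is the case when $A'$ is H\"older continuous near $t$. Then \eqref{ns} is equivalent to $E\varphi(\xi)^2<\infty$.

\textup{(ii)} Let $\lambda(u,t)=\lambda(u)$, with $m(\alpha)$ finite for all $\alpha>1/2$. Then $\sqrt n(\hat A_n-A)$ converges weakly in $\ell^\infty([0,1])$ for every differentiable $A$ if and only if
\begin{equation}\label{univ}
\int_0^1u^{a}(1-u)^{1/2}\lambda(u)\,du<\infty\qquad\text{for all }a>1/4 .
\end{equation}
If \eqref{univ} fails, there is a differentiable $A$ for which $\hat A_n(1/2)$ is not $\sqrt n$-consistent.
\end{cor}

\begin{anex}
Take $\lambda(u,t)=u^{-1-a}(-\log u)^{-q}$ with $a<A(t)$ and $q<2$, so that $\mu(dx)=e^{ax}x^{-q}dx$. The conditions of \cite{PQY} require $a<1/8$, $q<5/4$ and a twice differentiable $A$. Theorem~\ref{fclt} applies to every $A$ when $a<\min_sA(s)/2$ and $q<3/2$. If $t\vee(1-t)<A(t)<1$, Theorem~\ref{iff} shows that $\hat A_n(t)$ is $\sqrt n$-consistent exactly when
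\[
a<A(t)/2,\ \ q<3/2\qquad\text{or}\qquad a=A(t)/2,\ \ 1/2<q<3/2 .
\]
In this range the limit is centered normal if and only if $t$ is not a kink.
\end{anex}

\section{Jackknife empirical likelihood method}\label{sec3}

The variance $\sigma^2$ involves $A'(t)$. To avoid estimating it, Peng, Qian and Yang \cite[Theorem 3.1]{PQY} applied the jackknife empirical likelihood of Jing, Yuan and Zhou \cite{JYZ} to a kernel-smoothed, truncated version of \eqref{est}. Their construction needs a bandwidth, two truncation sequences and second derivatives of $C$. All of these can be avoided by centering the jackknife sample at the original statistic.

Let $\bar\varphi_n=n^{-1}\sum_i\varphi(\hat\xi_i(t))$. Let $\bar\varphi_{n,-i}$ be the same statistic for the sample of size $n-1$ that omits observation $i$, with the ranks recomputed. Define
\[
Q_i(\theta)=\bar\varphi_n+(n-1)\Bigl(\frac1n\sum_{r=1}^n\bar\varphi_{n,-r}-\bar\varphi_{n,-i}\Bigr)-m(\theta)
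\]
and
\[
l(\theta)=-2\log\sup\Bigl\{\prod_{i=1}^n(n\pi_i):\ \pi_i\ge0,\ \sum_{i=1}^n\pi_i=1,\ \sum_{i=1}^n\pi_iQ_i(\theta)=0\Bigr\}.
\]

\begin{theo}\label{jel}
Let $0<t<1$ and $A(t)>t\vee(1-t)$. Suppose that $\mu$ has a Lebesgue density and that \eqref{adm} and \eqref{ns} hold. Then $l(A(t))\stackrel d\to\chi^2(1)$.
\end{theo}

Hence, if $\chi^2_\gamma$ is the $\gamma$ quantile of $\chi^2(1)$, the set $\{\theta:l(\theta)\le\chi^2_\gamma\}$ covers $A(t)$ with probability tending to $\gamma$. For the two classical weights, \eqref{ns} says only that $A$ is differentiable at the single point $t$. We do not study finite-sample coverage here.

\section{Proofs}\label{sec4}

The positive constants $K$ and $c$ may change from line to line and do not depend on $n$, $x$ or $u$. We first collect some elementary facts.

Let $\ell(y)=(y_1+y_2)A(s)$ with $s=y_2/(y_1+y_2)$. This is a convex, homogeneous function, and $Y=(-\log U_1,-\log U_2)$ has survival function $e^{-\ell}$. Every $p\in\partial(t)$ lies in $[0,1]^2$ and satisfies $p\cdot w=A(t)$. If $a$ is the slope defining $p$, then
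\begin{equation}\label{breg}
\ell(y)-p\cdot y=(y_1+y_2)\{A(t+H)-A(t)-aH\}\ge0,\qquad H=\frac{w_1y_2-w_2y_1}{y_1+y_2}.
\end{equation}
The function $\ell$ is nondecreasing and $1$-Lipschitz in each argument. Hence, for $u\in(0,1]^2$ and $q\in[0,1]^2$,
\begin{equation}\label{rel}
|C(q)-C(u)|\le C(u)(r_1+r_2+r_1r_2),\qquad r_j=|q_j/u_j-1| .
\end{equation}
Differentiating $e^{-\ell}$ gives the conditional law
\begin{equation}\label{cond}
P(Y_2>y_2\mid Y_1=y_1)=e^{y_1-\ell(y)}\{A(s)-sA'_+(s)\}.
\end{equation}
The last factor is the left derivative of $\ell$ in $y_1$, and it is nonincreasing in $s$. Both factors are therefore nondecreasing in $y_1$. So $U_2$ is stochastically increasing in $U_1$, and symmetrically, a fact due to Garralda-Guillem \cite{G}.

Put $\CC_n=\sqrt n(\hat C_n-C)$ and $\alpha_n(u)=n^{-1/2}\sum_i\{I(\bU_i\le u)-C(u)\}$, with margins $\alpha_{nj}$. By Donsker's theorem, $\alpha_n$ converges weakly to $W$. For $v\in[0,1]$, the integer $k(v)=\lfloor(n+1)v\rfloor\wedge n$ satisfies
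\begin{equation}\label{grid}
|k(v)/n-v|\le\min\{1/n,\ v,\ 1-v\}.
\end{equation}
Given $u$, write $k_j=k(u_j)$. Let $q_j$ be the $k_j$th smallest of $U_{1j},\ldots,U_{nj}$, with $q_j=0$ if $k_j=0$. Almost surely,
\begin{equation}\label{dec}
\CC_n(u)=\alpha_n(q)+\sqrt n\{C(q)-C(u)\},\qquad
\sqrt n(q_j-u_j)=-\alpha_{nj}(q_j)+\sqrt n(k_j/n-u_j).
\end{equation}

\begin{lemma}\label{local}
Let $J\subset(0,\infty)$ be compact. Let $\mathcal T\subset[0,1]$ be finite, or compact and free of kinks. Then
$\sup_{x\in J,\,t\in\mathcal T}|\CC_n(e^{-xw})-\Psi_{x,t}(\alpha_n)|=o_p(1)$.
\end{lemma}

\begin{proof}
Take $u=e^{-xw}$. By \eqref{grid}, \eqref{dec} and the asymptotic equicontinuity of $\alpha_n$, we have $\alpha_n(q)=\alpha_n(u)+o_p(1)$ and
\[
y_j:=-\log q_j=w_jx+\frac{\alpha_{nj}(u_j)}{u_j\sqrt n}+o_p(n^{-1/2}),
\]
uniformly in $x\in J$ and $t$. Moreover, $A(t+H)-A(t)-\max_a aH=o(|H|)$ uniformly in $t\in\mathcal T$, where $a$ ranges over the slopes at $t$. For finite $\mathcal T$ this is the definition of the one-sided derivatives. In the other case it follows from compactness, because $A'_\pm(s)\to A'(t)$ as $s\to t\in\mathcal T$. By \eqref{breg},
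\[
\ell(y)=A(t)x+\max_{p\in\partial(t)}p\cdot(y-xw)+o_p(n^{-1/2})
\]
uniformly. Now insert $C(q)=e^{-\ell(y)}$ in \eqref{dec}.
\end{proof}

\begin{lemma}\label{tails}
For $r>0$ and $0\le\delta<1/2$,
\[
E\sup_{x\le r,\ t}|\CC_n(e^{-xw})|\le K\sqrt r,\qquad
\sup_{x>0,\ t}e^{\delta A(t)x}|\CC_n(e^{-xw})|=O_p(1).
\]
The same bounds hold with $\Psi_{x,t}(W)$ in place of $\CC_n(e^{-xw})$.
\end{lemma}

\begin{proof}
We use the following maximal inequality \cite[Theorems 2.6.7 and 2.14.1]. If all sets of a suitably measurable Vapnik--Chervonenkis class lie in a set of probability $\pi$, then the expected supremum of the absolute empirical process over the class is at most $K\sqrt\pi$, where $K$ depends only on the index of the class.

Applied to complements of rectangles $[0,u]$, it gives
\begin{equation}\label{a1}
E\sup\{|\alpha_n(u)|:u\in[e^{-r},1]^2\}\le K\sqrt r.
\end{equation}
For each $j$, the sets $\{i:R_{ij}\le k_j\}$ and $\{i:U_{ij}\le u_j\}$ are nested. Counting their symmetric difference and using \eqref{grid}, we get
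\[
|\CC_n(u)-\alpha_n(u)|\le\sum_j\bigl\{|\alpha_{nj}(u_j)|+\sqrt{1-u_j}\bigr\}.
\]
This proves the first bound.

Let $L\ge0$ be an integer. If $\ell(Y)\ge L$, round the coordinates of $LY/\ell(Y)$ down. This gives a lattice point $y\in[0,L]^2$ with $y\le Y$ and $\ell(y)\ge L-2$. Hence $P\{C(U)\le e^{-L}\}\le(L+1)^2e^{2-L}$. Apply the maximal inequality to the rectangles $[0,u]$ with $e^{-L-1}<C(u)\le e^{-L}$, and sum over $L$:
\begin{equation}\label{a2}
E\sup_{u\in(0,1]^2}\frac{|\alpha_n(u)|}{C(u)^\delta}\le K\sum_{L\ge0}(L+1)e^{(\delta-1/2)L}<\infty .
\end{equation}
Uniform order statistics satisfy $\max_k(n+1)U_{(k)}/k=O_p(1)$, by their representation through sums of exponential variables and the strong law. So $r_j=|q_j/u_j-1|$ is $O_p(1)$ uniformly in $u$. By \eqref{grid}, \eqref{dec} and \eqref{a2},
\[
\sqrt n\,r_j\le O_p(1)u_j^{\delta-1}\le O_p(1)C(u)^{\delta-1}.
\]
By \eqref{rel} and \eqref{a2}, both terms of $\CC_n(u)$ in \eqref{dec} are therefore $O_p(1)C(u)^\delta$, uniformly in $u$. This is the second bound.

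By Fatou's lemma, \eqref{a1} and \eqref{a2} hold for $W$. With $u=e^{-xw}$, we have $|\Psi_{x,t}(W)|\le|W(u)|+\sum_j|W_j(u_j)|C(u)/u_j$ and $C(u)\le u_j$. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fclt}]
Put $T_n(t)=\int\CC_n(e^{-xw})\mu_t(dx)$ and take $\delta'\in(\delta,1/2)$. By Lemma~\ref{tails} and \eqref{wt}, for integers $N>1$,
\begin{align*}
E\sup_t\int_{(0,2^{-N}]}|\CC_n(e^{-xw})|\,\mu_t(dx)&\le K\sum_{k\ge N}2^{-k/2}\sup_t\mu_t\bigl((2^{-k-1},2^{-k}]\bigr),\\
\sup_t\int_{[N,\infty)}|\CC_n(e^{-xw})|\,\mu_t(dx)&\le O_p(1)e^{-(\delta'-\delta)N/2},
\end{align*}
where the $O_p(1)$ factor does not depend on $N$. The same holds for $\Psi_{x,t}(W)$. So the tails of both integrals are uniformly negligible as $N\to\infty$. Since $\sup_t\mu_t(J)<\infty$ for compact $J$, we also have $\sup_t|T_n(t)|=O_p(1)$.

Let $\tau:(0,\infty)\to[0,1]$ be continuous, compactly supported and equal to one on $[2^{-N},N]$. The map $h\mapsto\int\Psi_{x,\cdot}(h)\tau(x)\mu_\cdot(dx)$ is Lipschitz for the uniform norms. Apply Lemma~\ref{local} and the continuous mapping theorem, and then let $N\to\infty$. This shows that $T_n$ converges weakly to $-\kappa B$ in $\ell^\infty(\mathcal T)$ for every $\mathcal T$ as in Lemma~\ref{local}. If $\mathcal T$ has no kink, then $\Psi_{x,t}(W)$ is linear in $W$ and continuous on $(0,\infty)\times\mathcal T$. By vague continuity and the tail bounds, $\kappa B$ is then continuous, centered and Gaussian on $\mathcal T$.

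On the compact set $\{(t,\alpha):|\alpha-A(t)|\le1/8\}$ we have $\alpha\ge\delta A(t)+1/8$. By \eqref{wt} and vague continuity, $m_t'(\alpha)=-\int xe^{-\alpha x}\mu_t(dx)$ is jointly continuous and negative there. The estimating equation is $\sqrt n\{m_t(\alpha)-m_t(A(t))\}=T_n(t)$. With probability tending to one it has a root for every $t$, and the mean value theorem gives
\[
\sup_t\bigl|\sqrt n\{\hat A_n(t)-A(t)\}+T_n(t)/\kappa(t)\bigr|=o_p(1).
\]
This proves (i) and (ii).

If $C(u,v)\equiv u\wedge v$, then $|\CC_n|\le n^{-1/2}$ by \eqref{grid}, and the tail bounds give $\sup_t|T_n(t)|=o_p(1)$.

Now let $C$ be any other extreme-value copula, and let $t$ be a kink. Then $\Psi_{x,t}(W)=G_+(x)\wedge G_-(x)$, where the centered Gaussian variables $G_\pm(x)$ correspond to the slopes $A'_\pm(t)$. Let $\nu$ be $\mu_t$ or a point mass, and put
\begin{equation}\label{chi}
\chi_j(s)=\int\{I(x\le s)-I(x\le1)\}e^{-(A(t)-w_j)x}\,\nu(dx).
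\end{equation}
The variance of $\int(G_+-G_-)\,d\nu$ is
\[
\{A'_+(t)-A'_-(t)\}^2\Var\{w_2\chi_1(S_1)-w_1\chi_2(S_2)\}.
\]
The $\chi_j$ are nondecreasing and nonconstant. If this variance were zero, comparing level sets would give $\{U_1\le u_1\}=\{U_2\le u_2\}$ almost surely for some $u_1,u_2\in(0,1)$. Then $u_1=u_2=C(u_1,u_2)$, so $A(1/2)=1/2$ and $C(u,v)\equiv u\wedge v$. Hence the variance is positive.

Taking point masses gives
\begin{equation}\label{neg}
E\Psi_{x,t}(W)=-\tfrac12E|G_+(x)-G_-(x)|<0\qquad\text{for all }x>0,
\end{equation}
so $EB(t)>0$. As $s\to t\pm$, the tail bounds and vague continuity give $B(s)\to-\kappa(t)^{-1}\int G_\pm\,d\mu_t$ in probability. Taking $\nu=\mu_t$ shows that these two limits differ. So no continuous process has the finite-dimensional distributions of $B$, and (iii) follows.
\end{proof}

From now on $t\in(0,1)$ is fixed, $\theta_0=A(t)>\bar w:=w_1\vee w_2$, and \eqref{adm} holds. Since $p\cdot w=\theta_0$, every $p\in\partial(t)$ satisfies
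\begin{equation}\label{c0}
p_1>0,\qquad p_2>0,\qquad p_1+p_2-1\ge c_0:=\theta_0/\bar w-1>0 .
\end{equation}
For a measure $\nu$, write $T_n(\nu)=\int\CC_n(e^{-xw})\nu(dx)$ and
\[
\|\nu\|^2=\iint_{(0,1]^2}\bigl(1-e^{-\theta_0(x\wedge y)}\bigr)\nu(dx)\nu(dy)+\iint_{(1,\infty)^2}e^{-\theta_0(x\vee y)}\nu(dx)\nu(dy).
\]
Then $\|\mu\|^2=E\varphi(\xi)^2$. We abbreviate $T_n(\mu)$ to $T_n$.

Let $\hat C_n'$ be $\hat C_n$ with $\bU_1$ replaced by an independent copy $\bU_1'$, and put $D_n(x)=n(\hat C_n-\hat C_n')(e^{-xw})$. Given $u$, let $\zeta_j$ be the $k_j$th smallest of $U_{2j},\ldots,U_{nj}$, with $\zeta_j=0$ if $k_j=0$ and $\zeta_j=1$ if $k_j=n$. Almost surely, $R_{1j}\le k_j$ if and only if $U_{1j}\le\zeta_j$. Therefore
\begin{equation}\label{mean}
E\hat C_n(u)=EC(\zeta_1,\zeta_2).
\end{equation}
The variable $\zeta_j$ has mean $k_j/n$ and variance at most $k_j/n^2$. Since $k_j\le2nu_j$ and $k_j\le k_j^2$, \eqref{grid} gives $E(\zeta_j/u_j-1)^2\le K\min\{1,1/(nu_j)\}$. By \eqref{rel},
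\begin{equation}\label{mean2}
|E\hat C_n(u)-C(u)|\le KC(u)\min\bigl[1,\{n(u_1\wedge u_2)\}^{-1/2}\bigr].
\end{equation}

\begin{lemma}\label{var}
If $\|\nu\|<\infty$ and $p\in\partial(t)$, then, with $K$ independent of $\nu$,
\[
E\Bigl(\int|D_n|\,d\nu\Bigr)^2+\Var T_n(\nu)+E\Bigl(\int|\bar\psi_{x,p}|\,\nu(dx)\Bigr)^2\le K\|\nu\|^2 .
\]
\end{lemma}

\begin{proof}
We show that $Z(x)=D_n(x)$ and $Z(x)=\bar\psi_{x,p}$ both satisfy
\begin{equation}\label{Z}
|Z(x)|\le K,\qquad E|Z(x)|\le K\min(x,e^{-\theta_0x}).
\end{equation}
Then $E|Z(x)Z(y)|\le K\min\{x\wedge y,e^{-\theta_0(x\vee y)}\}$, and splitting $\nu$ at $1$ bounds the first and third terms. The Efron--Stein inequality \cite{ES} gives $\Var T_n(\nu)\le\frac12E(\int D_n\,d\nu)^2$, which bounds the second.

The bounded function $\psi_{x,p}$ is constant on $\{\xi\ge x\}$, an event of probability at least $1-x$. Also $E|\psi_{x,p}|\le3e^{-\theta_0x}$. This gives \eqref{Z} for $\bar\psi_{x,p}$.

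For $D_n$, take $u=e^{-xw}$. We may assume that $k_1,k_2\ge1$, since otherwise $D_n(x)=0$. If $\bU_1\le\zeta$ and $\bU_1'\le\zeta$, then $D_n(x)=0$. Since $P(U_{1j}>\zeta_j)=1-k_j/n\le2w_jx$, we get $P(D_n(x)\ne0)\le4x$.

Next, the count $N=\#\{i\ge2:\bU_i\le\zeta\}$ does not involve $\bU_1$. Inserting $\bU_1$ raises every other rank by at most one. Hence $|n\hat C_n(u)-N|\le I(\bU_1\le\zeta)+I(\mathcal E_1)+I(\mathcal E_2)$. Here $\mathcal E_1$ is the event that $R_{11}\le k_1$ and that some observation has first rank $k_1+1$ and second rank at most $k_2+1$. The event $\mathcal E_2$ is defined symmetrically. In particular, $D_n$ is bounded. By \eqref{mean} and \eqref{mean2}, $P(\bU_1\le\zeta)\le KC(u)$. It remains to prove the same bound for $P(\mathcal E_1)$, where we may assume $k_1<n$.

Let $\pi(r)$ be the probability that the observation with first rank $r$ has second rank at most $k_2+1$. Given the first coordinates, the second coordinates $V_1,\ldots,V_n$, listed by first rank, are independent and stochastically increasing, by \eqref{cond}. Fix $r<r'$ and condition also on the other $n-2$ values. The events defining $\pi(r)$ and $\pi(r')$ then have indicators $f(V_r,V_{r'})$ and $f(V_{r'},V_r)$, where $f$ is nonincreasing in its first argument and nondecreasing in its second. So $\pi(r)\ge\pi(r')$.

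The rank $R_{11}$ is uniform and independent of the unordered sample, and $k_2+1\le2k_2$. Thus, by \eqref{mean2} and \eqref{rel},
\[
P(\mathcal E_1)=\frac{k_1}n\pi(k_1+1)\le\frac1n\sum_{r\le k_1}\pi(r)\le E\hat C_n\bigl(u_1,(2u_2)\wedge1\bigr)\le KC(u).
\]
As $C(u)=e^{-\theta_0x}$, this proves \eqref{Z}.
\end{proof}

\begin{lemma}\label{bias}
Suppose that $\|\mu\|<\infty$. Then $ET_n$ is bounded if and only if $\limsup_{h\downarrow0}\beta(h)<\infty$, and $ET_n\to0$ if and only if $\beta(h)\to0$.
\end{lemma}

\begin{proof}
Put $b_n(x)=-E\CC_n(e^{-xw})$, and let $\beta_0$ be $\beta$ with the integral restricted to $(0,1]$.

\emph{The range $x>1$.} By \eqref{mean2}, $|b_n(x)|\le Ke^{-(\theta_0-\bar w/2)x}$. This bound is $\mu$-integrable on $(1,\infty)$, because $\varphi(x)^2e^{-\theta_0x}\le\|\mu\|^2$ there and $\bar w<\theta_0$. By Lemmas~\ref{local} and~\ref{var}, $b_n(x)\to-E\Psi_{x,t}(W)$. This limit is zero if $t$ is not a kink, and positive otherwise by \eqref{neg}. By dominated convergence, $\int_{(1,\infty)}b_n\,d\mu$ and $\beta(h)-\beta_0(h)$ both have finite nonnegative limits. Each limit is zero if and only if $t$ is not a kink or $\mu((1,\infty))=0$.

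\emph{The range $x\le1$.} We shall prove that
\begin{equation}\label{two}
c\,\beta_0(n^{-1/2})-o(1)\le\int_{(0,1]}b_n\,d\mu\le K\sum_{r\ge0}2^{-r}\beta_0(2^rn^{-1/2})+o(1).
\end{equation}
The function $h\beta_0(h)$ is nondecreasing and bounded. So $\beta_0$ is bounded outside every neighborhood of $0$, and its behavior at $0$ is determined along $h=n^{-1/2}$. The lemma therefore follows from \eqref{two}.

Put $\eps_n(x)=\sqrt n\min(x,1/n)$. By the Cauchy--Schwarz inequality,
\[
\int_{(0,1]}\eps_n\,d\mu=\sqrt n\int_0^{1/n}|\varphi(y)|\,dy\le\Bigl(\int_0^{1/n}\varphi(y)^2dy\Bigr)^{1/2}\to0 .
\]
So it suffices to show that, for $x\le1$,
\begin{equation}\label{pt}
c\sqrt n\,x\,\Delta\Bigl(\frac1{\sqrt{nx}}\Bigr)-K\eps_n(x)\le b_n(x)\le K\sqrt n\,x\sum_{r\ge0}4^{-r}\Delta\Bigl(\frac{2^r}{\sqrt{nx}}\Bigr)+K\eps_n(x).
\end{equation}
Both $1-E\hat C_n(e^{-xw})$ and $1-C(e^{-xw})$ lie in $[0,2x]$, so $|b_n(x)|\le2\sqrt n\,x$. This gives \eqref{pt} when $nx\le K_0$, for any fixed $K_0$.

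Let $nx>K_0$ with $K_0$ large. Then $Z_j=-\log\zeta_j$ is the $(n-k_j)$th smallest of $n-1$ standard exponential variables. Hence
\[
EZ_j=\sum_{r=k_j}^{n-1}\frac1r=w_jx+O(1/n),\qquad \Var Z_j=\sum_{r=k_j}^{n-1}\frac1{r^2}\le\frac{Kx}n .
\]
Thus $N=\sum_j|Z_j-w_jx|$ satisfies $EN^2\le Kx/n$. Fix $p\in\partial(t)$ and put $\rho=\ell(Z)-p\cdot Z$, so that $0\le\rho\le2N$. Expanding $e^{-\ell(Z)}$ about $\ell(Z)=\theta_0x$ in \eqref{mean} gives
\begin{equation}\label{brho}
b_n(x)=\sqrt n\,e^{-\theta_0x}E\rho+O(n^{-1/2})
\end{equation}
uniformly in $x$.

Let $\mathcal G=\{N\le h_0x/2\}$. Then $P(\mathcal G^c)\le K/(nx)$ and $E\rho I(\mathcal G^c)\le K/n$. On $\mathcal G$ we have $x/2\le Z_1+Z_2\le2x$, and $|H|\le2N/x\le h_0$ in \eqref{breg} with $y=Z$. So $\rho\le2x\Delta(2N/x)$ on $\mathcal G$. Since $P(2N/x>2^{r-1}/\sqrt{nx})\le K4^{-r}$ and $\Delta$ is nondecreasing, \eqref{brho} gives the upper bound in \eqref{pt}.

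For the lower bound, let
\[
\mathcal F_+=\bigl\{Z_1\le w_1x-2\sqrt{x/n},\ Z_2>w_2x+2\sqrt{x/n}\bigr\},
\]
and define $\mathcal F_-$ by exchanging the indices. We claim that $P(\mathcal F_\pm)$ is bounded away from zero when $K_0$ is large. It suffices to consider sequences with $nx\to\infty$ and $x\to x_0\in[0,1]$.

Denote the two thresholds by $y_1,y_2$. Then $Z_j\le y_j$ if and only if $M_j\ge n-k_j$, where $M_j=\#\{i\ge2:-\log U_{ij}\le y_j\}$. The variance of $M_j$ is of exact order $nx$, and $n-k_j-EM_j=O(\sqrt{nx})$. The correlation of $M_1$ and $M_2$ tends to
\[
\frac{e^{(1-\theta_0)x_0}-1}{\{(e^{w_1x_0}-1)(e^{w_2x_0}-1)\}^{1/2}},
\]
read as $(1-\theta_0)/\sqrt{w_1w_2}$ if $x_0=0$. It lies in $[0,1)$ because $1-\theta_0<w_1\wedge w_2$. By Lindeberg's theorem, the standardized pair $(M_1,M_2)$ has a nonsingular normal limit. This proves the claim.

Enlarging $K_0$, we get $P(\mathcal F_\pm\cap\mathcal G)\ge c$. On these disjoint events, $\pm H\ge1/\sqrt{nx}$. The expression in braces in \eqref{breg} is nonnegative and convex in $H$, and it vanishes at $H=0$. Its values at $\pm1/\sqrt{nx}$ add up to $\Delta(1/\sqrt{nx})$. Hence $E\rho\ge cx\Delta(1/\sqrt{nx})$, and \eqref{brho} gives the lower bound in \eqref{pt}.
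\end{proof}

The next lemma rests on a local perturbation of the model, in the spirit of van der Vaart \cite{V}.

\begin{lemma}\label{nec}
If $T_n=O_p(1)$, then $E\{\varphi(\xi)\vee0\}^2<\infty$. If also $\theta_0<1$, then $E\varphi(\xi)^2<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that there is $M<\infty$ such that, for all bounded $g=g(U)$,
\begin{equation}\label{dual}
\int\min_{p\in\partial(t)}\Cov(\psi_{x,p},g)\,\mu(dx)\le M\|g\|_2 .
\end{equation}
Choose $M$ with $P(|T_n|>M/2)\le1/20$ for all $n$. Suppose first that $Eg=0$, $\|g\|_2=1$, and $g$ vanishes outside $\mathcal B=\{\eps\le S_1,S_2\le1/\eps\}$.

For large $n$, let $\bU_i^*$ have density $1+g/\sqrt n$ with respect to $C$. Take the pairs $(\bU_i,\bU_i^*)$ independent and maximally coupled. Then $P(\bU_i\ne\bU_i^*)\le n^{-1/2}$, and both points lie in $\mathcal B$ when they differ. A star marks a statistic computed from the $\bU_i^*$, still centered at $C$.

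The likelihood ratio of the starred sample has second moment $(1+1/n)^n\le e$. So an event of probability $\pi$ for the original sample has probability at most $\sqrt{e\pi}$ for the starred one. Consequently $P(T_n^*-T_n\le M)\ge1/2$, and Lemma~\ref{local} holds for the starred sample.

Let $J=[\eps/2,2/\eps]$. By the law of large numbers, with probability tending to one, both samples satisfy the following for $j=1,2$. For all $x<\eps/2$, the observations with $R_{ij}>k(e^{-w_jx})$ have $S_j<\eps$. For all $x>2/\eps$, those with $R_{ij}\le k(e^{-w_jx})$ have $S_j>1/\eps$. The two samples agree outside $\mathcal B$, so on this event $\hat C_n^*(e^{-xw})=\hat C_n(e^{-xw})$ for all $x\notin J$.

As a minimum of linear maps, $\Psi_{x,t}$ is superadditive. Lemma~\ref{local} therefore gives
\[
T_n^*-T_n\ge\int_J\Psi_{x,t}(\alpha_n^*-\alpha_n)\,\mu(dx)+o_p(1).
\]
For each $u$, $(\alpha_n^*-\alpha_n)(u)$ has mean $E\{gI(U\le u)\}$ and variance at most $n^{-1/2}$. So the last integral converges in probability to $\int_J\min_pE(\psi_{x,p}g)\,\mu(dx)$. The integrand vanishes for $x\notin J$, because $\psi_{x,p}$ is then constant on $\mathcal B$. This proves \eqref{dual} for such $g$ and their positive multiples.

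For general $g$, apply this to $\{g-E(g\mid\mathcal B)\}I(\mathcal B)$ and let $\eps\downarrow0$. Dominated convergence applies by \eqref{Z} and \eqref{adm}.

In the next two steps we use that $E\psi_{x,p}=e^{-\theta_0x}(1-p_1-p_2)\le0$.

\emph{Step 2: large $x$.} Put $F=\varphi(\xi)\vee0$ and $F_j=\int_{(1,\infty)}e^{-(\theta_0-w_j)x}I(S_j\ge x)\,\mu(dx)$. Let $g\ge0$ be bounded and zero on $\{\xi\le1\}$. For $x\le1$ we have $|\bar\psi_{x,p}|\le Kx$ on $\{\xi>1\}$. For $x>1$ we have $\Cov(\psi_{x,p},g)\ge E(\psi_{x,p}g)$. So \eqref{dual} gives
\[
E(gF)\le K\|g\|_2+E\{g(F_1+F_2)\}.
\]
Take $g=(F\wedge L)^{q-1}$ with $1<q\le2$, apply H\"older's inequality, and let $L\to\infty$. Since $\|g\|_2\le\|g\|_{q/(q-1)}=\|F\wedge L\|_q^{q-1}$, we obtain
\begin{equation}\label{boot}
F_1,F_2\in L^q\ \Longrightarrow\ F\in L^q .
\end{equation}
Let $a_0=\inf\{a>0:\int_{(1,\infty)}e^{-ax}d\mu<\infty\}$, so that $a_0<\theta_0$. If $a_0<\theta_0/2$, then $F\in L^2$ by Minkowski's inequality. Otherwise $q_0=\theta_0/a_0\in(1,2]$. Minkowski's inequality gives
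\[
\|F_j\|_q\le\int_{(1,\infty)}e^{-\{\theta_0-\bar w(1-1/q)\}x}\,\mu(dx).
\]
This is finite for $q$ near $q_0$, because $\theta_0-\bar w(1-1/q_0)>\theta_0/q_0=a_0$. If $q_0<2$, then \eqref{boot} gives $F\in L^q$ for some $q>q_0$. By Markov's inequality, $\varphi(x)\le Ke^{\theta_0x/q}$, so $a_0\le\theta_0/q<a_0$, a contradiction. Thus $q_0=2$, and \eqref{boot} gives $F\in L^2$.

\emph{Step 3: small $x$.} Let $f(y)=\mu((y,1])$ for $y<1$ and $f(y)=0$ otherwise. Put $\gamma=f\wedge L$, $\eta=S_1\vee S_2$ and $g=\gamma(\eta)$. For $x>1$ we have $\psi_{x,p}g=0$, so $\Cov(\psi_{x,p},g)\ge0$. For $x\le1$, put
\[
\psi^0=p_1I(S_1<x)+p_2I(S_2<x)-I(\xi<x).
\]
Then $|\bar\psi_{x,p}-\psi^0|\le Kx$. Also $E\psi^0\ge0$, because $1-e^{-w_jx}\ge(w_j/\theta_0)(1-e^{-\theta_0x})$.

On $\{\eta<x\}$ we have $\psi^0\ge c_0$ by \eqref{c0}, and $g\ge\gamma(x)$. On $\{\eta\ge x\}$ we have $\psi^0\le0$ and $g\le\gamma(x)$. Therefore
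\[
\Cov(\psi_{x,p},g)\ge E[\psi^0\{g-\gamma(x)\}]-Kx\|g\|_2\ge c_0E\{g-f(x)\}_+-Kx\|g\|_2 .
\]
For $0<s\le f(\eta)$ we have $\mu\{x\le1:f(x)<s\}\ge s$. Integrating over $s\in(0,g)$ gives $\int_{(0,1]}\{g-f(x)\}_+\,\mu(dx)\ge g^2/2$. So \eqref{dual} and \eqref{adm} yield $\|g\|_2^2\le K\|g\|_2$, with $K$ independent of $L$. Hence $Ef(\eta)^2<\infty$.

If $\theta_0<1$, then for $y\le1$,
\[
P(\eta\le y)=1-e^{-w_1y}-e^{-w_2y}+e^{-\theta_0y}\ge e^{-\theta_0y}-e^{-y}\ge cP(\xi\le y).
\]
Since $f$ is nonincreasing, $Ef(\xi)^2<\infty$. Finally, $\varphi(\xi)=F-f(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff} and Remark~\ref{indep}]
By \eqref{adm}, $m$ is continuously differentiable near $\theta_0$, with $m'(\theta_0)=-\kappa<0$. So $\sqrt n\{\hat A_n(t)-\theta_0\}$ is tight if and only if $T_n$ is, and it then equals $-T_n/\kappa+o_p(1)$. We shall use that a tight sequence with bounded variances has bounded second moments, and so is uniformly integrable.

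If $T_n$ is tight, then $\|\mu\|<\infty$ by Lemma~\ref{nec}. If $\|\mu\|<\infty$, then $\Var T_n$ is bounded by Lemma~\ref{var}, so $T_n$ is tight if and only if $ET_n$ is bounded. Lemma~\ref{bias} now gives (i). If $T_n$ has a limit with mean zero, then $ET_n\to0$ by uniform integrability, and Lemma~\ref{bias} gives \eqref{ns}. The converse in (ii) follows from (iii).

To prove (iii), assume \eqref{ns}, allowing $\theta_0=1$. By Remark~\ref{beta}, $t$ is not a kink. Put $\mathcal R_n(\nu)=T_n(\nu)-n^{-1/2}\sum_i\psi_\nu(\bU_i)$, and let $\mu_J$ be the restriction of $\mu$ to a compact interval $J$. By Lemma~\ref{local}, $\mathcal R_n(\mu_J)=o_p(1)$. Its variance is bounded, so its mean tends to zero too. By Lemma~\ref{var},
\[
\sup_n\Var\mathcal R_n(\mu-\mu_J)\le K\|\mu-\mu_J\|^2\to0\qquad\text{as }J\uparrow(0,\infty).
\]
Hence $\mathcal R_n(\mu)-ET_n=o_p(1)$. Since $ET_n\to0$ by Lemma~\ref{bias} and $\sigma^2\le K\|\mu\|^2$, it remains only to show that $\sigma^2>0$.

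Let $y\in(0,\infty)^2$ satisfy $\ell(y)>y_1\vee y_2$, and let $y_j'>y_j$. Put $d_1=\ell(y_1',y_2)-\ell(y)$ and $d_2=\ell(y_1,y_2')-\ell(y)$. Both are positive, because subgradients at $y$ have positive coordinates, as in \eqref{c0}. The derivative of $\ell$ in $y_1$ is nonincreasing in $y_2$, so $\ell(y')\le\ell(y)+d_1+d_2$. Thus
\[
P(y<Y\le y')\ge e^{-\ell(y)}(1-e^{-d_1})(1-e^{-d_2})>0 .
\]
Up to a constant, $\psi_\mu=\varphi(S_1\wedge S_2)-p_1\chi_1(S_1)-p_2\chi_2(S_2)$, with $\chi_j$ as in \eqref{chi} for $\nu=\mu$. This function of $(S_1,S_2)$ is right-continuous. If $\sigma^2=0$, it is therefore constant on the cone $s_1<s_2<(1+\eps)s_1$ for small $\eps$. Since $p_2>0$, the function $\chi_2$ is then locally constant, so $\mu=0$. This contradiction proves (iii).

Under independence, $n\hat C_n(e^{-xw})$ is hypergeometric with mean $k_1k_2/n$. Hence the range $x\le1$ contributes exactly $e_n$ to $ET_n$, and
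\[
\Var\CC_n(e^{-xw})=\frac{k_1k_2(n-k_1)(n-k_2)}{n^3(n-1)}\le Kx^2,\qquad \Var\psi_{x,p}\le x^2 .
\]
For $\nu$ carried by $(0,1]$, Minkowski's inequality bounds $\Var T_n(\nu)$ and $\Var\psi_\nu$ by $K(\int x\,d\nu)^2$. Use this in place of Lemma~\ref{var} on $(0,1]$. On $(1,\infty)$ use Lemma~\ref{var}, the first part of the proof of Lemma~\ref{bias}, and the first assertion of Lemma~\ref{nec}. The argument above then gives the criterion in Remark~\ref{indep}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $\omega(h)=\Delta(h)/h$. By convexity, $\omega$ is nondecreasing on $(0,h_0]$.

(i) The hypothesis forces $\omega(0+)=0$, so $\beta(h)-\beta_0(h)\to0$. Suppose that $\|\mu\|<\infty$. Then $a_k=2^{-k/2}\mu((2^{-k-1},2^{-k}])$ satisfies $\sum_{k\ge0}a_k^2\le K\|\mu\|^2$. Since $\Delta$ is nondecreasing,
\[
\beta_0(h)\le\sqrt2\sum_{k\ge0}a_k\,\omega(2^{(k+1)/2}h),\qquad
\sum_{k\ge0}\omega(2^{(k+1)/2}h)^2\le K\int_0^\infty\frac{\Delta(s)^2}{s^3}\,ds<\infty .
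\]
Each term of the first sum tends to zero with $h$, and its tails are uniformly small by the Cauchy--Schwarz inequality. So $\beta(h)\to0$.

(ii) Condition \eqref{univ} says that $\int_{(0,1]}\sqrt x\,d\mu<\infty$ and that $\int_{(1,\infty)}e^{-ax}d\mu<\infty$ for all $a>1/4$. A differentiable $A$ has $\min A>1/2$. So \eqref{univ} implies \eqref{wt}, and Theorem~\ref{fclt} applies.

For the converse, take $t=1/2$. The Gumbel functions $\{s^\vartheta+(1-s)^\vartheta\}^{1/\vartheta}$, $\vartheta\ge2$, are continuously differentiable and tend to $s\vee(1-s)$ as $\vartheta\to\infty$. If $\int_{(1,\infty)}e^{-ax}d\mu=\infty$ for some $a>1/4$, choose one with $A(1/2)<2a$. Then $E\varphi(\xi)^2=\infty$, and Theorem~\ref{iff}(i) rules out $\sqrt n$-consistency.

If instead $L(h)=\int_{[4h^2,1]}\sqrt x\,d\mu\to\infty$, choose $h_r\downarrow0$ with $L(h_r)\ge4^r$. Choose Gumbel functions $A_r$ whose $\omega(h_r)$ is at least $1$. Then $A=\sum_{r\ge1}2^{-r}A_r$ is a continuously differentiable dependence function with $1/2<A(1/2)<1$, and
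\[
\beta(h_r)\ge e^{-1}\omega(h_r)L(h_r)\ge e^{-1}2^r .
\]
Again Theorem~\ref{iff}(i) rules out $\sqrt n$-consistency.
\end{proof}

\begin{lemma}\label{jack}
Under the conditions of Theorem~\ref{jel}, $E\{\int D_n\,d\mu-\psi_\mu(\bU_1)+\psi_\mu(\bU_1')\}^2\to0$.
\end{lemma}

\begin{proof}
By truncation and approximation in $L^1$, there are measures $\mu'$ with continuous, compactly supported densities for which $\|\,|\mu-\mu'|\,\|$ is arbitrarily small. By Lemma~\ref{var}, we may assume that $\mu$ has such a density.

Then $\Phi(u)=\varphi(\min_j(-\log u_j)/w_j)$ is bounded and Lipschitz on $(0,1)^2$. It is continuously differentiable off the curve $\{e^{-xw}:x>0\}$. Since $t$ is not a kink, \eqref{cond} is continuous in $y_2$ at $y=xw$. So the curve has probability zero, and $P(S_2>x\mid S_1=x)=p_1e^{-(\theta_0-w_1)x}$. The same holds with the indices exchanged. A change of variables gives
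\begin{equation}\label{grad}
E\{\partial_j\Phi(U)I(v\le U_j)\}=-p_j\int e^{-(\theta_0-w_j)x}I(v\le e^{-w_jx})\,\mu(dx).
\end{equation}
Let $\hat\bU_i$ and $\hat\bU_i'$ be the rank vectors divided by $n+1$, before and after $\bU_1$ is replaced. Then $\int D_n\,d\mu=\sum_i\{\Phi(\hat\bU_i)-\Phi(\hat\bU_i')\}$. The term $i=1$ tends to $\Phi(\bU_1)-\Phi(\bU_1')$ in $L^2$.

For $i\ge2$, the $j$th coordinate of $\hat\bU_i-\hat\bU_i'$ is $d_{ij}/(n+1)$, where $d_{ij}=I(U_{1j}\le U_{ij})-I(U_{1j}'\le U_{ij})$. The variables
\[
(n+1)\{\Phi(\hat\bU_i)-\Phi(\hat\bU_i')\}-\sum_j\partial_j\Phi(\bU_i)d_{ij},\qquad i=2,\ldots,n,
\]
are uniformly bounded and identically distributed. The one with $i=2$ tends to zero almost surely, so their average tends to zero in $L^2$. Finally, apply the law of large numbers to $\sum_j\partial_j\Phi(\bU_i)d_{ij}$ given $(\bU_1,\bU_1')$, and use \eqref{grad}.
\end{proof}

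\begin{proof}[Proof of Theorem~\ref{jel}]
Write $Q_i=Q_i(\theta_0)$ and $\psi_i=\psi_\mu(\bU_i)$, and let bars denote averages over $i$. By construction $\sqrt n\,\bar Q=T_n$, and $T_n\stackrel d\to N(0,\sigma^2)$ by the proof of Theorem~\ref{iff}.

For $i\ne r$, we have $Q_i-Q_r=(n-1)(\bar\varphi_{n,-r}-\bar\varphi_{n,-i})$. This is a copy of $\int D_{n-1}\,d\mu$, with $(\bU_i,\bU_r)$ in the role of $(\bU_1,\bU_1')$. By Lemma~\ref{jack},
\[
E\,\frac1n\sum_i\{(Q_i-\bar Q)-(\psi_i-\bar\psi)\}^2=\frac1{2n^2}\sum_{i\ne r}E(Q_i-Q_r-\psi_i+\psi_r)^2\to0 .
\]
Hence $n^{-1}\sum_i(Q_i-\psi_i)^2=o_p(1)$. The $\psi_i$ are independent and identically distributed, with mean zero and variance $\sigma^2\in(0,\infty)$. So $s_n^2=n^{-1}\sum_iQ_i^2\to\sigma^2$ in probability, $\max_i|Q_i|=o_p(\sqrt n)$, and the $Q_i$ take both signs with probability tending to one.

We conclude as in Owen \cite{O}. We have $l(\theta_0)=2\sum_i\log(1+bQ_i)$, where $b$ solves $\sum_iQ_i/(1+bQ_i)=0$. This equation gives $|b|s_n^2\le|\bar Q|(1+|b|\max_i|Q_i|)$. So $b=O_p(n^{-1/2})$, and then $b=\bar Q/s_n^2+o_p(n^{-1/2})$. A Taylor expansion yields
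\[
l(\theta_0)=n\bar Q^2/s_n^2+o_p(1)\stackrel d\to\chi^2(1).\qedhere
\]
\end{proof}

\end{document}
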